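# Local Projections vs. VARs: The Bias-Variance Trade-Off at All Non-Explosive Roots and Long Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the joint large-sample distribution of Local Projection (LP) and Vector Autoregression (VAR) impulse response estimators in a locally misspecified VAR. The result is uniform over all non-explosive autoregressive coefficients and over square-summable moving-average misspecification, and the horizon $h$ may grow with the sample size $T$. LP is asymptotically unbiased across all these models if $h=o(T)$ and the misspecification has root mean square $o((Th)^{-1/4})$. No estimator tolerates more. In the same range, the worst-case squared bias of the VAR is proportional to its variance advantage over LP. With Gaussian shocks and misspecification of order $T^{-1/2}$, averages of LP and VAR attain the exact frontier of worst-case bias and variance among all estimators.

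## 1 Introduction

The choice between the local projections of Jordà (2005) and VARs is usually described as a choice between low bias and low variance. Li, Plagborg-Møller and Wolf (2024, Proposition 1; henceforth LPW) make this precise for one bivariate unit-root process, with one omitted lag of size $T^{-1/2}$ and a fixed horizon. Montiel Olea, Plagborg-Møller, Qian and Wolf (2026; henceforth MPQW) treat general VARs and larger misspecification, but they require stationarity and hold the parameters and horizon fixed. Applied work combines misspecification, roots of unknown size and long horizons. Does the trade-off survive this combination, and could some third estimator escape it?

This paper answers both questions. The only restriction on the autoregressive coefficients is that the roots have modulus at most $1+O(1/T)$. Roots may be repeated, complex or drifting, so any order of integration and any cointegration structure is allowed. We draw three conclusions.

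1. The LP error is a linear combination of sample autocovariances of the shocks. The VAR replaces the weights in this combination by their projection on the *stationary* linear combinations of its regressors. The discarded part of the weights determines both its bias and its variance gain (Proposition 1).

2. The robustness of LP erodes with the horizon. Uniformly over roots, the tolerable misspecification is $o((Th)^{-1/4})$, and every other estimator faces the same limit. We also give the threshold for each individual sequence of models (Proposition 2 and Corollary 1).

3. With Gaussian shocks, no estimator improves on weighted averages of LP and VAR in terms of worst-case bias and worst-case variance (Proposition 3).

**Literature.** The local misspecification device comes from Schorfheide (2005). The closest paper is MPQW. In the stationary fixed-horizon case, they prove that LP tolerates absolutely summable misspecification of size $o(T^{-1/4})$, relate the worst-case VAR bias to the variance gap, and find the best linear average of the two estimators. Those formulas are theirs. We establish them for arbitrary non-explosive roots, growing horizons and square-summable misspecification, find the horizon-dependent threshold, and add lower bounds that cover all estimators.

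Guo, Wang and Xu (2026) allow unit and near-unit roots in a locally misspecified model. They show that extra lags take LP past the $T^{-1/4}$ threshold when the omitted coefficients decay in successive powers of the local parameter. Our Proposition 2 shows that no such gain is available from a bound on size alone.

Without local misspecification, Montiel Olea and Plagborg-Møller (2021) and Xu (2026) give uniform results for LP, and Phillips (1998) and Inoue and Kilian (2020) study autoregressive estimators with persistent data. Combinations of LP and VAR are studied by Nemtyrev and Boldea (2026), Chen, Pesavento and Vonnak (2026), and Montiel Olea and Zubova (2026). Our frontier argument adapts Low (1995). Other borrowed techniques are credited in the appendix.

**Outline.** Section 2 derives the trade-off. Section 3 gives the lower bounds. Section 4 concludes. All proofs are in the appendix.

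## 2 The bias-variance trade-off

Write $|\cdot|$ for the Euclidean or Frobenius norm and $e_k$ for the $k$-th unit vector. For matrix sequences indexed by $\ell\ge0$, let $\langle g,f\rangle=\sum_\ell\operatorname{tr}(g_\ell'f_\ell)$, $\|g\|^2=\langle g,g\rangle$ and $\|g\|_1=\sum_\ell|g_\ell|$.

### 2.1 Set-up

**Model.** The $n$-vector $w_t$ is observed at $t=1-p,\dots,T$. For $t\ge1$, the data generating process (DGP) is
$$
w_t=\pi(t)+\sum_{l=1}^pA_lw_{t-l}+Hu_t,\qquad u_t=\varepsilon_t+r_t,\qquad r_t=\sum_{\ell\ge1}(\alpha_\ell\varepsilon_{t-\ell}+\tilde\alpha_\ell\nu_{t-\ell}).\tag{1}
$$
Here $\pi$ is a polynomial of degree less than $q$ (zero if $q=0$), $r_t$ is the misspecification, and $\nu_t$ is a possibly empty vector of omitted shocks. Set $\alpha_0=0$. The state $X_t=(w_t',\dots,w_{t-p+1}',1,t,\dots,t^{q-1})'$ has dimension $d=np+q$ and obeys
$$
X_t=AX_{t-1}+Bu_t,\qquad B=(H',0)'.
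$$

We study the response of $w_{i,t+h}$ to $\varepsilon_{j,t}$. The dimensions and a large constant $K\ge2$ are fixed. All other quantities may depend on $T$ in any way, so the results hold uniformly.

**Assumption 1.**

1. The shocks $\xi_t=(\varepsilon_t',\nu_t')'$, $t\in\mathbb Z$, are i.i.d. with mean zero, identity variance and $E|\xi_t|^4\le K$. The shock $\varepsilon_{j,t}$ is independent of the rest of $\varepsilon_t$, and $(\xi_t)_{t\ge1}$ is independent of $(X_0,\xi_0,\xi_{-1},\dots)$.
2. $H$ is lower triangular with positive diagonal.
3. All eigenvalues of $A$ have modulus at most $1+K/T$.
4. $E|r_t|^2\le\mu^2$, where $T^{-1/2}\le\mu\to0$.
5. $0\le h\le(1-1/K)T$.

Since $\mu$ is only an upper bound, correct specification is included.

**Estimand.** Let $\psi_k=e_i'A^kB/H_{jj}$, and let $P$ be the projection on coordinates $j+1,\dots,n$. Define the $n\times n$ weights
$$
g_0=P\psi_h'e_j',\qquad g_\ell=\psi_{h-\ell}'e_j'\quad(1\le\ell\le h),\qquad g_\ell=0\quad(\ell>h).
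$$
The true response to a shock that raises $w_{j,t}$ by one unit is $\theta_h=\psi_he_j+\langle g,\alpha\rangle$. For $g\neq0$, define the *effective horizon*
$$
\kappa=\|g\|_1^2/\|g\|^2\in[1,h+1].
$$
It is bounded for a fixed stationary model and of order $h$ for a random walk.

**Estimators.**

1. **LP.** $\hat\beta_h$ is the coefficient on $w_{j,t}$ in the least-squares regression of $w_{i,t+h}$ on $w_{1,t},\dots,w_{j,t}$ and $X_{t-1}$, for $t=1,\dots,T-h$.
2. **VAR.** Regress $w_t$ on $X_{t-1}$ for $t=1,\dots,T$. Then $\hat\delta_h$ is the implied response to the $j$-th Cholesky innovation, normalized to raise $w_{j,t}$ by one unit.

**Stationary combinations.** Let $\mathcal V=\{v\in\mathbb R^d:v'A^k\to0\text{ as }k\to\infty\}$. The columns of $B,\dots,A^{p-1}B$ span the first $np$ coordinates, and the deterministic block of $A$ has only unit eigenvalues. Hence no nonzero $v\in\mathcal V$ annihilates every $A^kB$. We can therefore choose a basis matrix $V$ of $\mathcal V$ such that
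$$
\phi_\ell=V'A^{\ell-1}B\quad\text{satisfies}\quad\sum_{\ell\ge1}\phi_\ell\phi_\ell'=I.
$$
The vector $Y_t=V'X_t$ collects the stationary linear combinations of the regressors, standardized. Put
$$
G=\sum_{\ell\ge1}g_\ell\phi_\ell',\qquad f_0=g_0,\qquad f_\ell=G\phi_\ell\quad(\ell\ge1),
$$
with $f_\ell=0$ for $\ell\geq1$ if $\mathcal V=\{0\}$. The sequence $f$ is an orthogonal projection of $g$, so $\langle g-f,f\rangle=0$.

**Assumption 2** (needed for the VAR only). $Y_0=O_p(1)$ and $h\log(2T\mu^2)=O(T)$.

Initial conditions in nonstationary directions are unrestricted. The horizon condition is automatic if $\mu=O(T^{-1/2})$, if $h\mu^2=O(1)$, or if $h=O(T/\log T)$.

### 2.2 The VAR projects the LP weights on the stationary regressors

**Proposition 1.** *Impose Assumption 1, and also Assumption 2 for statements about $\hat\delta_h$.*

*(a) We have*
$$
\hat\beta_h-\theta_h=\frac1{T-h}\sum_{t=1}^{T-h}\sum_{\ell=0}^h\varepsilon_{t+\ell}'g_\ell\varepsilon_t+O_p(\|g\|_1\mu^2),
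$$
$$
\hat\delta_h-\theta_h=\frac1T\sum_{t=1}^{T}\sum_{\ell=0}^{T-t}\varepsilon_{t+\ell}'f_\ell\varepsilon_t-\langle g-f,\alpha\rangle+O_p(\|g\|_1\mu^2).
$$

*(b) Suppose that $g\ne0$ and*
$$
T\kappa\mu^4\to0.\tag{2}
$$
*Along any subsequence with $h/T\to\bar h$ and $\|f\|^2/\|g\|^2\to\varrho$,*
$$
\frac{\sqrt T}{\|g\|}\begin{pmatrix}\hat\beta_h-\theta_h\\ \hat\delta_h-\theta_h+\langle g-f,\alpha\rangle\end{pmatrix}\xrightarrow{d}N\left(0,\begin{pmatrix}(1-\bar h)^{-1}&\varrho\\ \varrho&\varrho\end{pmatrix}\right).
$$

*(c) Under (2), the LP t-statistic with the usual homoskedastic standard error is asymptotically standard normal.*

*Proof.* See Appendix A.2.

For $h=o(T)$, in the $\sqrt T$ units of LPW, the proposition says
$$
\operatorname{aBias}_{\rm LP}=0,\quad \operatorname{aVar}_{\rm LP}=\|g\|^2,\qquad \operatorname{aBias}_{\rm VAR}=-\sqrt T\langle g-f,\alpha\rangle,\quad\operatorname{aVar}_{\rm VAR}=\|f\|^2.
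$$
These are moments of a normal approximation whose error is negligible relative to the LP standard deviation. By the Cauchy–Schwarz inequality,
$$
\max_{\|\alpha\|\le M/\sqrt T}\operatorname{aBias}_{\rm VAR}^2=M^2(\operatorname{aVar}_{\rm LP}-\operatorname{aVar}_{\rm VAR}).
$$
This identity of MPQW thus needs neither stationarity nor a fixed horizon.

Consider the LPW loss, which puts weight $\omega$ on squared bias and $1-\omega$ on variance. If $\varrho<1$, LP has weakly lower worst-case loss than the VAR exactly when $\omega\ge1/(1+M^2)$, whatever the roots and the horizon.

For bounded $\kappa$, condition (2) is the $T^{-1/4}$ condition of MPQW. For $\mu\asymp T^{-1/2}$, it reads $\kappa=o(T)$.

### 2.3 Illustrative example

The DGP of LPW is $\Delta y_t=\varepsilon_{1,t}+\tau\varepsilon_{1,t-1}+aT^{-1/2}\varepsilon_{1,t-2}+\sigma_2\varepsilon_{2,t}$, where we take the two shocks to be independent. With $w_t=(\varepsilon_{1,t},y_t)'$, $i=2$ and $j=1$, it has the form (1) with
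$$
A=\begin{pmatrix}0&0\\ \tau&1\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\1&\sigma_2\end{pmatrix},\qquad\alpha_2=\frac{a}{\sigma_2\sqrt T}e_2e_1'.
$$
Here $\psi_0=(1,\sigma_2)$, $\psi_k=(1+\tau,\sigma_2)$ for $k\ge1$, $Y_t=\varepsilon_{1,t}$, and $f=(g_0,g_1,0,\dots)$. For $h\ge2$,
$$
\|g\|^2=1+(h-1)(1+\tau)^2+(h+1)\sigma_2^2,\qquad\|f\|^2=(1+\tau)^2+2\sigma_2^2,\qquad\sqrt T\langle g-f,\alpha\rangle=a.
$$
These are the formulas in their proposition. The remainder is $O_p(h/T)$, so the comparison on the LP scale extends to all $h=o(T)$. Their normal limit for $\sqrt T(\hat\delta_h-\theta_h)$ extends to all $h=o(\sqrt T)$.

## 3 Limits that apply to all estimators

### 3.1 No estimator is more robust than LP

The next result is an exact failure of identification in finite samples. It is in the spirit of the lower bounds for doubly robust estimators with i.i.d. data in Balakrishnan, Kennedy and Wasserman (2023).

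**Proposition 2.** *Let the shocks be Gaussian and $X_0$ nonrandom. For every $T$, $h$, $A$, $H$ and $\mu\in(0,1]$, there are two DGPs of the form (1) with the following properties. Both have companion matrix $A$ and satisfy $E|r_t|^2\le\mu^2$. Their impact matrices are $H(I\pm E_0)$, with $E_0$ strictly lower triangular and $|E_0|\le\mu^2$. They give the data the same distribution, and yet*
$$
\theta_h^+-\theta_h^-\ge\frac{\mu^2}{9nd}\sum_{\ell\ge h-\mu^{-2}}|g_\ell|.
$$

*Proof.* See Appendix A.3.

When $h\mu^2\le1$ the sum equals $\|g\|_1$, which matches the remainder in Proposition 1.

Call an estimator $\tilde\theta$ *asymptotically unbiased* along a sequence of DGPs if $\sqrt T(\tilde\theta-\theta_h)/\|g\|$ is tight and all its subsequential limit laws have mean zero.

**Corollary 1.** *Consider sequences of DGPs that satisfy Assumption 1.*

*(a) Fix sequences $A,H,h,\mu$ with $g\neq0$ and $h\mu^2=O(1)$. Some estimator is asymptotically unbiased along all sequences with these $A,h,\mu$ and impact matrix $H(I+o(1))$ if and only if $T\kappa\mu^4\to0$.*

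*(b) Fix only $h\ge1$ and $\mu$. Some estimator is asymptotically unbiased along all sequences if and only if $Th\mu^4\to0$.*

*In both cases, LP is such an estimator whenever one exists.*

*Proof.* See Appendix A.3.

The corollary covers estimators that add lags, select lags or correct for bias. The construction perturbs the equation for the impulse variable, so it does not apply when the shock is known to be observed without error.

### 3.2 Averages of LP and VAR attain the bias-variance frontier

Fix a baseline sequence satisfying Assumption 1, with Gaussian shocks, $r_t=0$, $\pi=0$, zero initial lags, $h=o(T)$ and $\|f\|^2/\|g\|^2\to\varrho$. Fix $M>0$. Let $\mathcal C$ contain the Gaussian sequences that

- are contiguous to the baseline,
- satisfy Assumptions 1 and 2 with the same $h$ and with $E|r_t|^2\le M^2/T$, and
- have the same limit $\varrho$.

For an estimator $\tilde\theta$, consider all subsequential limit laws of $\sqrt T(\tilde\theta-\theta_h)/\|g\|$ along sequences in $\mathcal C$. Let $\bar B$ and $\bar V$ be the suprema of their absolute means and of their variances. Set $\bar V=\infty$ if tightness or finiteness of second moments fails.

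**Proposition 3.** *For $\lambda\in[0,1]$, let $B_\lambda=(1-\lambda)M\sqrt{1-\varrho}$ and $V_\lambda=\varrho+\lambda^2(1-\varrho)$.*

*(a) The estimator $\lambda\hat\beta_h+(1-\lambda)\hat\delta_h$ has $\bar B\le B_\lambda$ and $\bar V=V_\lambda$.*

*(b) Every estimator with $\bar B\le B_\lambda$ has $\bar V\ge V_\lambda$.*

*Proof.* See Appendix A.4.

It follows that, for $\omega\in(0,1)$, the weight $\lambda=\omega M^2/(1-\omega+\omega M^2)$ minimizes $\omega\bar B^2+(1-\omega)\bar V$ among all estimators. This weight requires no knowledge of the roots or the cointegration rank. The criterion takes the two worst cases separately. For the worst case of their sum, nonlinear rules can do somewhat better (Montiel Olea and Zubova, 2026).

## 4 Conclusion and directions for future research

The trade-off in the LPW example holds for all non-explosive VARs and at long horizons. Persistence enters through the effective horizon $\kappa$, which limits the misspecification that any estimator can absorb, and through the projection $f$, which determines what the VAR gains and risks.

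Several questions remain open. We have not treated conditional heteroskedasticity or external instruments. We do not know whether the logarithm in Assumption 2 is needed; it matters only when both $h\log T/T$ and $T\mu^2$ are unbounded. Finally, when $\kappa$ is proportional to $T$, we give rates and an impossibility result but no limit laws.

## Appendix A: Proofs

Constants $C,c>0$ depend only on $K$ and the dimensions, and may change from line to line. Let $\mathcal F_t=\sigma(X_0,\xi_t,\xi_{t-1},\dots)$, and let $\boldsymbol\varepsilon$ stack $\varepsilon_1,\dots,\varepsilon_T$. We often bound the operator norm of a block matrix by summing, over its block diagonals or anti-diagonals, the largest block norm on each. All lemmas impose Assumption 1.

### A.1 Auxiliary lemmas

**Lemma 1.**

*(a) For square-summable nonrandom blocks $M_{ts}$, with finitely many nonzero on the diagonal, $\operatorname{Var}(\sum\xi_t'M_{ts}\xi_s)\le C\sum|M_{ts}|^2$.*

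*(b) For $\ell\ge0$ and $T'\le T$, we have $E|\sum_{t=1}^{T'}(u_{t+\ell}u_t'-\varepsilon_{t+\ell}\varepsilon_t'-\alpha_\ell)|\le CT\mu^2$.*

*(c) Let $\mathbf M=(M_{ts})_{t,s\le T}$ be block lower triangular, with diagonal blocks of the form $Pxe_j'$. Suppose that its block rows have uniformly bounded norm, $\|\mathbf M\|_{\rm op}^2=o(T)$ and $|\mathbf M|^2/T\to\sigma^2$. Then $T^{-1/2}\boldsymbol\varepsilon'\mathbf M\boldsymbol\varepsilon\xrightarrow{d}N(0,\sigma^2)$.*

*Proof.* (a) The diagonal terms are independent. Off-diagonal terms belonging to distinct unordered pairs are uncorrelated.

(b) The terms $r_{t+\ell}\varepsilon_t'$ and $\varepsilon_{t+\ell}r_t'$ have means $\alpha_\ell$ and $0$. By (a), the entries of their sums have standard deviation at most $C\sqrt T\mu\le CT\mu^2$. Finally, $E|r_{t+\ell}r_t'|\le\mu^2$.

(c) Put $x_t=\sum_{s<t}M_{ts}\varepsilon_s$. Since $\varepsilon_{j,t}$ is independent of the rest of $\varepsilon_t$, the martingale differences $\varepsilon_t'M_{tt}\varepsilon_t+\varepsilon_t'x_t$ have bounded fourth moments and conditional variances $|M_{tt}|^2+|x_t|^2$. The sum of these variances has mean $|\mathbf M|^2$. By (a), it has variance $O((1+\|\mathbf M\|_{\rm op}^2)T)=o(T^2)$. The martingale central limit theorem applies, since its Lindeberg condition follows from the fourth moments (Hall and Heyde, 1980, Corollary 3.1). ∎

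Let $\mathcal D$ be the $d$-dimensional space of real sequences $(x_t)_{t\ge0}$ that solve the linear recurrence with the characteristic polynomial of $A$. It contains every entry of $(A^t)_{t\ge0}$. The use of the Cayley–Hamilton theorem below is related to that in Ghai et al. (2020).

**Lemma 2.** *For $x\in\mathcal D$ and $d\le b\le t\le2T$, we have $\sum_{k<t}x_k^2\le(t/b)^C\sum_{k<b}x_k^2$.*

*Proof.* The shift operator on $\mathcal D$ has the eigenvalues of $A$. For $k\le2T$, the characteristic polynomial of its $k$-th power therefore has coefficients bounded by $C$. Cayley–Hamilton gives $x_t^2\le C\sum_{l=1}^dx_{t-lk}^2$ for $1\le k\le t/d$. Averaging over $k$ yields $x_t^2\le(C/t)\sum_{k<t}x_k^2$. Now use $\prod_{s=b}^{t-1}(1+C/s)\le(t/b)^C$ for $C\geq1$. ∎

The next lemma combines the block small-ball method of Simchowitz et al. (2018) with the log-determinant inequality of Lai and Wei (1982).

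**Lemma 3.** *Let $T/K\le T'\le T$, and let $\Pi$ project on the columns of $(X_0,\dots,X_{T'-1})'$.*

*(a) These columns are linearly independent with probability tending to one.*

*(b) For nonrandom vectors $c_0,\dots,c_h$, the vector $U=(\sum_\ell c_\ell'u_{t+\ell})_{t=1}^{T'}$ satisfies $|\Pi U|=O_p(\sqrt T\mu\sum_\ell|c_\ell|)$.*

*(c) The quantity $\Lambda=X_T'(\sum_{t=0}^{T-1}X_tX_t')^{-1}X_T$ is $O_p(\log(2T\mu^2)/T)$.*

*Proof. Step 1: an enlarged regressor set.* Fix a small $\gamma\in(0,1/4]$. Put $T_0=\lceil T/K\rceil$, $b=\lfloor\gamma/\mu^2\rfloor$ and $N=\lfloor(T_0-1)/b\rfloor$. Then $b\to\infty$. For large $T$ we have $N\asymp T/b\asymp T\mu^2/\gamma\ge1/\gamma$, with constants free of $\gamma$.

Only the first $np$ coordinates of $X_t-A^tX_0=\sum_{k<t}A^kBu_{t-k}$ can be nonzero. Since $b\ge p$, a nonrandom invertible transformation turns them into
$$
x_t=\sum_{k<t}\Phi_ku_{t-k},\qquad\text{where}\quad\sum_{k<b}\Phi_k\Phi_k'=I.
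$$
The entries of $(\Phi_k)$ lie in $\mathcal D$. Let the coordinates of $(\mathsf d_t)$ be a basis of $\mathcal D$ with $\sum_{t<T_0}\mathsf d_t\mathsf d_t'=TI$, and put $z_t=(x_t',\mathsf d_t')'$. Whatever $X_0$ is, each coordinate sequence of $(X_t)$ is a linear combination of those of $(z_t)$.

We have $E|x_t|^2\le2(1+T\mu^2)\sum_{k<T}|\Phi_k|^2$ for $t\le T$. Lemma 2 therefore gives
$$
E\sum_{t\le T}|z_t|^2\le TN^C.\tag{3}
$$

*Step 2: a lower bound on the Gram matrix.* Fix $(v,\beta)$ with $|v|=1$. Stack $v'x_t+\beta'\mathsf d_t$ over a block $t=s+1,\dots,s+b$. The result is $m+\mathbf L\boldsymbol\xi$, where $m$ is $\mathcal F_s$-measurable and $\boldsymbol\xi$ stacks the shocks in the block.

We can write $\mathbf L=\mathbf L_0(\mathbf J+\mathbf R)$. Here $\mathbf L_0$ is the lower triangular Toeplitz matrix of $(v'\Phi_k)$, $\mathbf J$ selects the $\varepsilon$'s, and $\|\mathbf R\|_{\rm op}\le\sqrt b\,\mu\le1/2$. By Lemma 2,
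$$
|\mathbf L|^2\ge\tfrac14|\mathbf L_0|^2=\tfrac14\sum_{t=1}^b\sum_{k<t}|v'\Phi_k|^2\ge cb.
$$
Given $\mathcal F_s$, the variable $|m+\mathbf L\boldsymbol\xi|^2$ has mean $|m|^2+|\mathbf L|^2$. By Lemma 1(a), its second moment is at most $C$ times its squared mean. By the Paley–Zygmund inequality, it exceeds $cb$ with conditional probability at least $c$. Azuma's inequality over the $N$ blocks gives
$$
\mathbb P\{F(v,\beta)\le c\}\le e^{-cN},\qquad\text{where}\quad F(v,\beta)^2=\frac1T\sum_{t<T_0}(v'x_t+\beta'\mathsf d_t)^2.
$$

By (3), there is $R=N^C$ such that $\sum_{t<T_0}|x_t|^2\le TR^2$ with probability at least $1-1/N$. On that event the seminorm $F$ satisfies
$$
|\beta|-R|v|\le F(v,\beta)\le|\beta|+R|v|.
$$
Take a union bound over a net of $\{|v|=1,|\beta|\le2R\}$ whose mesh is a small multiple of $1/R$. The net has at most $N^C$ points. We obtain $F\ge c|v|$ everywhere, and then $|\beta|\le(1+R/c)F$. Thus there is an event $\mathcal E$ with $\mathbb P(\mathcal E^c)\le N^{-1}+N^Ce^{-cN}$ on which
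$$
\sum_{t<T_0}z_tz_t'\ge TN^{-C}I\equiv W_0.\tag{4}
$$
The bound on $\mathbb P(\mathcal E^c)$ is arbitrarily small when $\gamma$ is small. It therefore suffices to argue on $\mathcal E$ with $\gamma$ fixed.

If $v'X_t=0$ for all $t<T'$, then (4) forces the first $np$ coordinates of $v$ to vanish. The remaining coordinates define a polynomial with $T'$ zeros, so they vanish too. This proves (a).

*Step 3: proof of (b).* Let $W_t=W_0+\sum_{s<t}z_sz_s'$. We have
$$
z_t'W_{t+1}^{-1}z_t=1-\frac{\det W_t}{\det W_{t+1}}\le\log\frac{\det W_{t+1}}{\det W_t}.
$$
Summing, and using (3) and Jensen's inequality,
$$
E\sum_{t\le T}z_t'W_{t+1}^{-1}z_t\le C\log N.\tag{5}
$$
Fix $k$ and $\ell\ge0$, and let $S_t=\sum_{s=1}^tz_{s-1}\varepsilon_{k,s+\ell}$. The shock $\varepsilon_{k,t+\ell}$ is independent of $(S_{t-1},W_t,z_{t-1})$, so
$$
ES_t'W_t^{-1}S_t\le ES_{t-1}'W_{t-1}^{-1}S_{t-1}+Ez_{t-1}'W_t^{-1}z_{t-1}.
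$$
On $\mathcal E$ we have $W_{T'}\le2\sum_{t<T'}z_tz_t'$. Hence
$$
E\,1_{\mathcal E}|\Pi(\varepsilon_{k,t+\ell})_t|^2\le C\log N=O(T\mu^2).
$$
Also $E|\Pi(r_{k,t+\ell})_t|^2\le T\mu^2$. Both bounds are uniform in $\ell$, so (b) follows from the triangle and Markov inequalities.

*Step 4: proof of (c).* Let $\mathcal Z_{s,t}\subset\mathbb R^{t-s+1}$ be spanned by the coordinate sequences of $(X_s,\dots,X_t)$ and the initial segments of the sequences in $\mathcal D$. Let $\Lambda_{s,t}$ be the largest squared last entry of a vector in the unit ball of $\mathcal Z_{s,t}$.

Deleting the first $s$ entries maps $\mathcal Z_{0,T}$ into $\mathcal Z_{s,T}$, so $\Lambda_{0,T}\le\Lambda_{s,T}$. Moreover, $\mathcal Z_{s,T}$ depends only on $u_{s+1},\dots,u_T$, because $\mathcal D$ absorbs $(A^kX_s)_k$. By stationarity of $u_t$, the variable $\Lambda_{s,T}$ has the same law as $\Lambda_{0,T-s}$. Therefore $\mathbb P(\Lambda_{0,T}>x)\le\mathbb P(\Lambda_{0,t}>x)$ for every $t\le T$.

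On $\mathcal E$ we have $\Lambda_{0,t}\le2z_t'W_{t+1}^{-1}z_t$ for $t\ge T_0$. Averaging over $T_0\le t\le T$ and using (5),
$$
\mathbb P(\Lambda_{0,T}>x)\le\mathbb P(\mathcal E^c)+\frac{C\log N}{Tx}.
$$
Since $\Lambda/(1+\Lambda)\le\Lambda_{0,T}$, part (c) follows. ∎

Define the stable matrix $A_s$ by $V'A=A_sV'$, and let $B_s=V'B$. The normalization of $V$ gives $A_sA_s'+B_sB_s'=I$. As in the theory of all-pass filters (Heuberger, Van den Hof and Bosgra, 1995), complete $(A_s,B_s)$ to an orthogonal matrix, and define $\eta_t$ by
$$
\begin{pmatrix}Y_t\\ \eta_t\end{pmatrix}=\begin{pmatrix}A_s&B_s\\C_s&D_s\end{pmatrix}\begin{pmatrix}Y_{t-1}\\u_t\end{pmatrix}.\tag{6}
$$
If $\mathcal V=\{0\}$, take $D_s=I$. Put $\Theta_0=D_s$ and $\Theta_k=C_s\phi_k$ for $k\ge1$.

**Lemma 4.** *We have $\|\Theta\|_1\le C$, $\|f\|_1\le C\|g\|_1$, and*
$$
\sum_\ell\ell|f_\ell|^2=\sum_{k\ge0}|GA_s^k|^2\le C\|g\|_1^2.
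$$

*Proof.* Orthogonality and stability give $\sum_k|C_sA_s^k|^2=\sum_k|A_s^kB_s|^2=\dim\mathcal V$. Since $|\Theta_{k+1}|\le|C_sA_s^{\lfloor k/2\rfloor}|\,|A_s^{\lceil k/2\rceil}B_s|$, Cauchy–Schwarz yields $\|\Theta\|_1\le\sqrt n+2d$.

Orthonormality of the columns in (6) gives, for $k,\ell\geq1$,
$$
\phi_1'\phi_1=I-\Theta_0'\Theta_0,\qquad\phi_1'\phi_{\ell+1}=-\Theta_0'\Theta_\ell,\qquad\phi_{k+1}'\phi_{\ell+1}=\phi_k'\phi_\ell-\Theta_k'\Theta_\ell.
$$
Hence $\phi_k'\phi_\ell=1(k=\ell)I-\sum_{l=1}^{\min(k,\ell)}\Theta_{k-l}'\Theta_{\ell-l}$, and so $\sup_k\sum_\ell|\phi_k'\phi_\ell|\le\sqrt n+\|\Theta\|_1^2$. The second claim follows because $f_\ell=\sum_{k\ge1}g_k\phi_k'\phi_\ell$ for $\ell\ge1$.

The block Hankel matrix $(f_{k+\ell})_{k\ge0,\ell\ge1}=(GA_s^k\phi_\ell)$ has rank at most $d$ and operator norm at most $\|f\|_1$. Its squared Frobenius norm equals both sums in the last claim. ∎

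Write $\mathbb E_T$ for the average over $t=1,\dots,T$. Define
$$
\hat\Gamma=\mathbb E_TX_{t-1}X_{t-1}',\qquad\Delta=(\mathbb E_Tu_tX_{t-1}')\hat\Gamma^{-1},\qquad\hat u_t=u_t-\Delta X_{t-1},\qquad\hat\Sigma=\mathbb E_T\hat u_t\hat u_t'.
$$
The estimated companion matrix is $\hat A=A+B\Delta$, and $X_t=\hat AX_{t-1}+B\hat u_t$. Lemmas 1(b) and 3(b) give
$$
|\Delta\hat\Gamma^{1/2}|=O_p(\mu),\qquad\hat\Sigma=\mathbb E_T\varepsilon_t\varepsilon_t'+O_p(\mu^2)=I+O_p(\mu).\tag{7}
$$
The next lemma is the main step for the VAR. It requires no limit for $\hat\Gamma$.

**Lemma 5.** *Impose Assumption 2, and let $\hat b_\ell=\Delta\hat A^{\ell-1}B$. Then*
$$
\max_{1\le\ell\le h}|\hat b_\ell|=O_p(\mu),\qquad\max_{1\le\ell\le h}|\hat b_\ell-(\mathbb E_Tu_tY_{t-1}')\phi_\ell|=O_p(\mu^2).
$$

*Proof.* By Lemma 3(c), $\Lambda=O_p(\mu^2)$ and $h\Lambda=O_p(1)$. Write $|x|_*=|\hat\Gamma^{-1/2}x|$, so that $|\Delta x|\le|\Delta\hat\Gamma^{1/2}|\,|x|_*$.

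*Step 1: $\hat A$ is nearly a contraction.* Let $\hat\Gamma_+=\mathbb E_TX_tX_t'$. Then
$$
\hat A\hat\Gamma\hat A'+B\hat\Sigma B'+\frac{X_0X_0'}T=\hat\Gamma_++\frac{X_0X_0'}T=\hat\Gamma+\frac{X_TX_T'}T\le(1+\Lambda)\hat\Gamma.\tag{8}
$$
Hence $|B|_*=O_p(1)$, and $|\hat A^kx|_*\le e^{h\Lambda/2}|x|_*$ for all $x$ and all $k\le h$. This proves the first claim.

Iterating (8) gives $\sum_{k<h}(1+\Lambda)^{-k-1}\hat A^kX_0X_0'\hat A'^k\le T\hat\Gamma$. Together with $|X_T|_*^2=T\Lambda$, this yields
$$
\sum_{k<h}\big(|\hat A^kX_0|_*^2+|\hat A^kX_T|_*^2\big)\le Te^{h\Lambda}(d+h\Lambda)=O_p(T).\tag{9}
$$

*Step 2: $\eta_t$ is nearly orthogonal to $X_t$.* This step is a sample version of the equality of forward and backward innovation determinants (Whittle, 1963). Let
$$
\zeta=\mathbb E_TX_t\eta_t',\qquad\hat\Sigma_+=\mathbb E_T\eta_t\eta_t'-\zeta'\hat\Gamma_+^{-1}\zeta.
$$
The linear map $(X_{t-1},u_t)\mapsto(X_t,\eta_t)$ leaves $\ker V'\times\{0\}$ invariant. It acts there as $A$, with eigenvalues of modulus at least one. On the quotient it acts as the orthogonal matrix in (6). Its determinant therefore has modulus at least one. Comparing the sample Gram determinants of the two vectors gives
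$$
\det\hat\Gamma_+\det\hat\Sigma_+\ge\det\hat\Gamma\det\hat\Sigma.
$$
Also $\det\hat\Gamma_+\le\det(\hat\Gamma+X_TX_T'/T)=(1+\Lambda)\det\hat\Gamma$. Thus
$$
\log\det\hat\Sigma-\Lambda\le\log\det\hat\Sigma_+\le\operatorname{tr}\hat\Sigma_+-n.
$$
Orthogonality in (6) also implies
$$
\mathbb E_T|\eta_t|^2=\operatorname{tr}\hat\Sigma+|\Delta\hat\Gamma^{1/2}|^2+(|Y_0|^2-|Y_T|^2)/T.
$$
Combining the last two displays,
$$
\operatorname{tr}(\zeta'\hat\Gamma_+^{-1}\zeta)+\frac{|Y_T|^2}T\le(\operatorname{tr}\hat\Sigma-n-\log\det\hat\Sigma)+|\Delta\hat\Gamma^{1/2}|^2+\Lambda+\frac{|Y_0|^2}T.
$$
The first term on the right is of second order in $\hat\Sigma-I$, so the right side is $O_p(\mu^2)$. Since $\hat\Gamma_+\le(1+\Lambda)\hat\Gamma$, we conclude that
$$
|\zeta|_*=O_p(\mu),\qquad|Y_0|+|Y_T|=O_p(\sqrt T\mu).\tag{10}
$$

*Step 3: an exact identity.* Let $Q=\mathbb E_TX_{t-1}Y_{t-1}'$ and $\partial=(X_TY_T'-X_0Y_0')/T$. Inverting (6) gives
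$$
Y_{t-1}'=Y_t'A_s+\eta_t'C_s,\qquad u_t'=Y_t'B_s+\eta_t'D_s.
$$
Premultiply by $X_t=\hat AX_{t-1}+B\hat u_t$ and average:
$$
\hat AQ=(Q+\partial)A_s+\zeta C_s,\qquad\hat A\hat\Gamma\Delta'+B\hat\Sigma=(Q+\partial)B_s+\zeta D_s.
$$
The second equation determines $Q\phi_1$. The first gives the recursion $Q\phi_{\ell+1}=\hat AQ\phi_\ell-\zeta\Theta_\ell-\partial\phi_{\ell+1}$. Solve it and premultiply by $\Delta$, noting that $\Delta Q=\mathbb E_Tu_tY_{t-1}'$:
$$
(\mathbb E_Tu_tY_{t-1}')\phi_\ell-\hat b_\ell=\hat b_\ell(\hat\Sigma-I)+\Delta\hat A^\ell\hat\Gamma\Delta'-\sum_{k=1}^\ell\Delta\hat A^{\ell-k}\zeta\Theta_{k-1}-\sum_{k=1}^\ell\Delta\hat A^{\ell-k}\partial\phi_k.
$$
Each term on the right is $O_p(\mu^2)$ uniformly in $\ell\le h$. For the first two, use (7) and Step 1. For the third, use also (10) and $\|\Theta\|_1\le C$. For the fourth, Cauchy–Schwarz with $\sum_k|\phi_k|^2\le d$, (9) and (10) gives the bound $O_p(\mu)\,O_p(\sqrt T)\,O_p(\sqrt T\mu)/T$. ∎

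### A.2 Proof of Proposition 1

**LP.** Let $T'=T-h$ and $U_t=\sum_{\ell=0}^h(g_\ell e_j)'u_{t+\ell}$. Iterating the model,
$$
w_{i,t+h}=e_i'A^{h+1}X_{t-1}+H_{jj}\{\psi_h(I-P)u_t+U_t\}.
$$
Because $H$ is lower triangular, the LP regressors span the same space as $(u_{1,t},\dots,u_{j,t},X_{t-1})$. Among the regressors, $u_{j,t}$ enters only $w_{j,t}$, with coefficient $H_{jj}$. Thus $\hat\beta_h-\psi_he_j$ is the coefficient on $u_{j,t}$ in the regression of $U_t$ on $(u_{1,t},\dots,u_{j,t},X_{t-1})$.

Let $\mathbf u$ be the $T'\times j$ matrix with rows $(u_{1,t},\dots,u_{j,t})$. By the Frisch–Waugh theorem,
$$
\hat\beta_h-\psi_he_j=e_j'\{\mathbf u'(I-\Pi)\mathbf u/T'\}^{-1}\hat c,\qquad\hat c=\mathbf u'(I-\Pi)U/T'.
$$
By Lemmas 1(b) and 3(b), the matrix in braces is $I+O_p(\mu)$, and for $k\le j$,
$$
\hat c_k=\sum_{\ell=0}^h(g_\ell e_j)'\Big(\frac1{T'}\sum_{t=1}^{T'}\varepsilon_{t+\ell}\varepsilon_t'+\alpha_\ell\Big)e_k+O_p(\|g\|_1\mu^2).
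$$
The $\ell$-th summand has absolute mean at most $C|g_\ell|\mu$. This includes $\ell=0$, since $(g_0e_j)'e_k=0$. Hence $\hat c=O_p(\|g\|_1\mu)$ and
$$
\hat\beta_h-\psi_he_j=\hat c_j+O_p(\|g\|_1\mu^2).
$$
Subtracting $\langle g,\alpha\rangle$ gives the LP expansion.

**VAR.** Let $\hat L$ be the Cholesky factor of $\hat\Sigma$, and let $\hat\gamma=\hat Le_j/\hat L_{jj}$. The VAR residual covariance matrix has Cholesky factor $H\hat L$. The identity $\hat A^h=A^h+\sum_{\ell=1}^hA^{h-\ell}B\Delta\hat A^{\ell-1}$ then gives
$$
\hat\delta_h=\Big(\psi_h+\sum_{\ell=1}^h\psi_{h-\ell}\hat b_\ell\Big)\hat\gamma.
$$
The Cholesky map is smooth at $I$, so $\hat\gamma-e_j=P(\hat\gamma-e_j)=P\hat\Sigma e_j+O_p(\mu^2)$. By (7) and Lemma 5,
$$
\hat\delta_h=\psi_he_j+\mathbb E_T\varepsilon_t'g_0\varepsilon_t+\mathbb E_Tu_t'GY_{t-1}+O_p(\|g\|_1\mu^2).
$$

Now substitute $GY_{t-1}=GA_s^{t-1}Y_0+\sum_{\ell=1}^{t-1}f_\ell u_{t-\ell}$. By Lemma 4,
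$$
E\Big|\sum_{t=1}^Tu_t'GA_s^{t-1}\Big|\le C(1+\sqrt T\mu)\|g\|_1,
$$
so the initial condition contributes $O_p(\|g\|_1\mu^2)$. By Lemma 1(b) and $\|f\|_1\le C\|g\|_1$, the rest of $\mathbb E_Tu_t'GY_{t-1}$ equals
$$
\frac1T\sum_{\ell\ge1}\sum_{t=1}^{T-\ell}\varepsilon_{t+\ell}'f_\ell\varepsilon_t+\sum_{\ell\ge1}(1-\ell/T)_+\operatorname{tr}(f_\ell'\alpha_\ell)+O_p(\|g\|_1\mu^2).
$$
The middle term differs from $\langle f,\alpha\rangle$ by at most $\mu(\sum_\ell\ell|f_\ell|^2/T)^{1/2}\le C\|g\|_1\mu^2$. This proves (a).

**Normality.** Under (2), the remainders are $o_p(\|g\|/\sqrt T)$, and $\kappa/T\le T\kappa\mu^4\to0$. For fixed $c_1,c_2$, apply Lemma 1(c) with
$$
M_{t+\ell,t}=\Big\{c_1\frac{T}{T-h}\,g_\ell\,1(t\le T-h)+c_2f_\ell\Big\}\Big/\|g\|.
$$
The block rows are bounded, and $\|\mathbf M\|_{\rm op}^2=O(\kappa)$. By Lemma 4 and $\langle g,f\rangle=\|f\|^2$,
$$
\frac{|\mathbf M|^2}T=c_1^2\frac T{T-h}+(2c_1c_2+c_2^2)\frac{\|f\|^2}{\|g\|^2}+O(\kappa/T).
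$$
The Cramér–Wold device gives (b).

**Standard error.** By the LP argument above, the squared standard error is $(1+o_p(1))/T'$ times the mean squared residual in the regression of $U_t$. The part of $U_t$ due to $r$ and the fitted values of that regression both have mean square $O_p(\|g\|_1^2\mu^2)$. This is $o_p(\|g\|^2)$, because $\kappa\mu^2\le T\kappa\mu^4$. The mean square of $\sum_\ell(g_\ell e_j)'\varepsilon_{t+\ell}$ has expectation $\|g\|^2$ and, by Lemma 1(a), variance $O(\|g\|^4\kappa/T)$. This proves (c). ∎

### A.3 Proofs of Proposition 2 and Corollary 1

**A Hankel bound.** This step follows a standard argument from systems theory; see Boyd and Doyle (1987). Let $S$ be the sum in the proposition, which we may assume is positive. Choose $k$ such that $x_\ell=e_k'g_\ell e_j$ satisfies $\sum_{\ell\ge h-\mu^{-2}}|x_\ell|\ge S/n$.

Let $\ell_0$ be the smallest nonnegative integer that is at least $h-\mu^{-2}$. If $\ell_0=0$ and $k\le j$, then $x_0=0$, and we reset $\ell_0=1$. In all cases $x_\ell=\psi_{h-\ell}e_k$ for $\ell_0\le\ell\le h$.

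Form the matrix $(x_{\ell_0+s+t})$, with $0\le s\le\lfloor(h-\ell_0)/2\rfloor$ and $0\le t\le\lceil(h-\ell_0)/2\rceil$. Its entries are $e_i'A^{h-\ell_0-s-t}Be_k/H_{jj}$, so it has rank at most $d$. Its diagonal and first superdiagonal together contain $x_{\ell_0},\dots,x_h$. The absolute sum along any one diagonal is at most the sum of the singular values. Hence the largest singular value satisfies $\sigma\ge S/(2nd)$.

Let $(a_s)$ and $(b_t)$ be corresponding unit singular vectors, and put
$$
a(z)=z^{\ell_0}\sum_sa_sz^s,\qquad b(z)=\sum_tb_tz^t,\qquad c(z)=a(z)b(z)=\sum_{\ell=\ell_0}^hc_\ell z^\ell.
$$
Then $\sum_\ell c_\ell x_\ell=\sigma$. Since $|c_\ell|\le1$, we also have $\sum_\ell c_\ell^2\le2\mu^{-2}$.

**The two DGPs.** Let $\tau=\mu^2/9$. Put $\upsilon_t=\nu_{1,t}$ if there is an omitted shock, and $\upsilon_t=\varepsilon_{1,t-T-h}$ otherwise. With $L$ the lag operator, replace $u_t$ in (1) by
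$$
u_t^\pm=\big\{\varepsilon_t\pm\tau e_kc(L)\varepsilon_{j,t}\big\}+\sqrt\tau\big\{a(L)e_k\mp b(L^{-1})e_j\big\}\upsilon_{t-h-1}.
$$
Over $t=1,\dots,T$, the two summands involve disjoint sets of shocks and so are independent. In the autocovariance generating function of the first summand, the part that depends on the sign is
$$
\pm\tau\{c(z)e_ke_j'+c(z^{-1})e_je_k'\}.
$$
For the second summand it is the negative of this expression. The two Gaussian vectors $(u_t^\pm)_{t\le T}$ thus have the same law, and so do the data.

The coefficient on $\varepsilon_t$ is $I\pm E_0$, where $E_0=\tau c_0e_ke_j'$ and $c_0=0$ unless $\ell_0=0$ and $k>j$. Absorb this coefficient into $H$ to obtain the form (1). Since $E_0^2=0$, the resulting misspecification has root mean square at most
$$
(1+\tau)\big(\sqrt2\,\tau/\mu+2\sqrt\tau\big)\le\tfrac{10}9\big(\tfrac{\sqrt2}9+\tfrac23\big)\mu<\mu.
$$
Finally, $\theta_h^\pm=\psi_he_j\pm\tau\sigma$. This proves Proposition 2. ∎

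**Proof of Corollary 1.** Multiplying $H$ by a lower triangular matrix $I+o(1)$ changes $\|g\|$ and $\|g\|_1$ by factors $1+o(1)$. Sufficiency therefore follows from Proposition 1(b) and $\kappa\le h+1$.

For necessity in (a), apply Proposition 2 with $\mu$ replaced by a fixed multiple small enough that $h\mu^2\le1$. The two DGPs give any estimator the same distribution. Their estimands differ by at least a constant times $\sqrt{T\kappa}\,\mu^2$, in units of $\|g\|/\sqrt T$. If this does not tend to zero, the two normalized errors cannot both be tight with mean-zero limits.

For (b), take $A_1=H=I$ and the other lag matrices zero, so that $\kappa\ge h$. Apply Proposition 2 with $\min(\mu,h^{-1/2})$ in place of $\mu$. The normalized separation is at least $c\min(\sqrt{Th}\,\mu^2,\sqrt{T/h})$, and the same argument applies. ∎

### A.4 Proof of Proposition 3

Part (a) follows from Proposition 1(b) with $\mu=\max(M,1)/\sqrt T$, together with $|\langle g-f,\alpha\rangle|\le\|g-f\|M/\sqrt T$.

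For (b), rescale $\psi$, the estimand and the estimator so that $\|g\|=1$ at the baseline. Let $k=f+\lambda(g-f)$. Then
$$
\|k\|^2\to V_\lambda,\qquad\langle g,k\rangle\to D_\lambda\equiv\varrho+\lambda(1-\varrho).
$$
We identify sequences with their generating functions, and write $f_+=f-f_0$.

**A least favorable family.** Fix $\tau\in\mathbb R$ with $|\tau|\lambda\sqrt{1-\varrho}<M$, and put $\varsigma=\tau/\sqrt T$. Keep the baseline initial values, and set
$$
A^\tau=A+\varsigma BGV',\qquad H^\tau=H(I+\varsigma g_0),\qquad\alpha^\tau=\varsigma\lambda(I+\varsigma g_0)^{-1}(g-f).
$$
For large $T$ we have $\|\alpha^\tau\|\le M/\sqrt T$. By Lemma 4 and $h=o(T)$, we also have $\varsigma(\|f\|_1+\|g\|_1)\to0$.

The matrix $A^\tau$ agrees with $A$ on $\ker V'$, and $V'A^\tau=(A_s+\varsigma B_sG)V'$. For large $T$ and all $|z|\le1$,
$$
\det(I-zA_s-z\varsigma B_sG)=\det(I-zA_s)\det(I-\varsigma f_+(z))\ne0.
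$$
Thus $A^\tau$ has the same space $\mathcal V$ as $A$, and the same eigenvalues of modulus at least one. Assumptions 1 and 2 hold, with $Y_0=0$.

Passing to $(A^\tau,H^\tau)$ multiplies $(I-zA)^{-1}B$ on the right by
$$
R(z)=(I-\varsigma f_+(z))^{-1}(I+\varsigma g_0).
$$
Here $\|R-I\|_1\to0$ and $R_0P=P$, so $\|g^\tau-g\|\to0$. The space spanned by the rows of $\phi$ is mapped by an operator that tends to the identity in norm. The two orthogonal projections therefore differ by $o(1)$ in norm, and $\|f^\tau-f\|\to0$. In particular, the limit $\varrho$ is unchanged.

Relative to the baseline $(A,H)$, the transfer function from $\varepsilon_t$ to $u_t$ is
$$
F=I+\varsigma(I-\varsigma f_+)^{-1}k.
$$
Both $F-I$ and $I-F^{-1}$ have lag-zero coefficient $\varsigma g_0$, tend to zero in $\|\cdot\|_1$, and equal $\varsigma k+o(T^{-1/2})$ in $\|\cdot\|$. Since $\theta_h^\tau=\sum_{\ell=0}^h\psi_{h-\ell}F_\ell e_j$, it follows that
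$$
\sqrt T(\theta_h^\tau-\theta_h^0)\to\tau D_\lambda.
$$

**Likelihood ratios.** The data are a fixed one-to-one function of $(u_t)_{t\le T}=\mathbf F\boldsymbol\varepsilon+m$. Here $\mathbf F$ is the lower triangular block Toeplitz matrix of $F$, and $m$ depends only on pre-sample shocks. By Lemma 4,
$$
E|m|^2\le C\varsigma^2\sum_\ell\ell|g_\ell-f_\ell|^2=O((h+1)/T)\to0.
$$
As $\mathbf F^{-1}$ is bounded in operator norm, dropping $m$ changes the law by $o(1)$ in total variation.

Let $\mathbf E=I-\mathbf F^{-1}$. Since $\det\mathbf F=1$, the log-likelihood ratio of $N(0,\mathbf F\mathbf F')$ to $N(0,I)$, evaluated at $\boldsymbol\varepsilon$, is
$$
\boldsymbol\varepsilon'\mathbf E\boldsymbol\varepsilon-\tfrac12|\mathbf E\boldsymbol\varepsilon|^2.
$$
Let $\mathbf K$ be the Toeplitz matrix of $k$. Then $\mathbf E-\varsigma\mathbf K$ has zero trace and Frobenius norm $o(1)$. Also $\|\mathbf E\|_{\rm op}\to0$, and $|\mathbf E|^2\to\tau^2V_\lambda$ because $\sum_\ell\ell|k_\ell|^2=o(T)$. By Lemma 1, the log-likelihood ratio equals
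$$
\tau Z_T-\tfrac12\tau^2V_\lambda+o_p(1),\qquad Z_T=T^{-1/2}\boldsymbol\varepsilon'\mathbf K\boldsymbol\varepsilon\xrightarrow{d}N(0,V_\lambda).
$$
The family is therefore contiguous to the baseline and belongs to $\mathcal C$.

**The information inequality.** We may assume that $\bar V<\infty$. Pass to a subsequence along which $(\sqrt T(\tilde\theta-\theta_h^0),Z_T)\xrightarrow{d}(S,Z)$ under the baseline. By Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6), the limit under $\tau$ is the law of $S$ tilted by $\exp(\tau Z-\tau^2V_\lambda/2)$.

Let $\bar m(\tau)$ be the mean of this law. Then $|\bar m(\tau)-\tau D_\lambda|\le\bar B$, and Cauchy–Schwarz gives
$$
|\bar m(\tau')-\bar m(\tau)|^2\le\bar V\{\exp((\tau'-\tau)^2V_\lambda)-1\}.
$$
Subdividing intervals shows that $\bar m$ is Lipschitz with constant $(\bar VV_\lambda)^{1/2}$. Comparing $\tau>0$ with $-\tau$, we obtain
$$
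(\bar VV_\lambda)^{1/2}\ge D_\lambda-\bar B/\tau.
$$
Let $1/\tau$ decrease to $\lambda\sqrt{1-\varrho}/M$. If $\bar B\le B_\lambda$, the limit of the right side is at least $D_\lambda-\lambda(1-\lambda)(1-\varrho)=V_\lambda$. Hence $\bar V\ge V_\lambda$. ∎
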